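# Group Feedback Vertex Set in time $(4-\varepsilon)^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized polynomial-space algorithm for Group Feedback Vertex Set that runs in time $(4-\varepsilon)^k n^{O(1)}$, for an absolute constant $\varepsilon>0$. The group is arbitrary and is given by an oracle. The best previous bound was $4^k n^{O(1)}$, even for the special case of Subset Feedback Vertex Set.

## 1. Introduction

Let $G$ be an $n$-vertex graph in which each edge $uv$ carries elements $\Lambda(u,v)=\Lambda(v,u)^{-1}$ of a group $\Gamma$. A cycle is *non-null* if the product of its labels is not the identity. Group Feedback Vertex Set (GFVS) asks for at most $k$ vertices that meet all non-null cycles. As in [2], an oracle supplies products, inverses, the identity and equality tests.

**Previous results.** Guillemot [5] solved GFVS in time $|\Gamma|^{O(k)}n^{O(1)}$. Cygan, Pilipczuk and Pilipczuk [2] obtained $2^{O(k\log k)}n^{O(1)}$ in the oracle model. Iwata, Wahlström and Yoshida [6] improved this to $4^kn^{O(1)}$ by branching on a half-integral LP. Iwata, Yamaguchi and Yoshida [7] made the dependence on the input size linear, and Lee and Wahlström [9] extended the bound to biased graphs.

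To our knowledge, the base 4 has not been improved, even with randomization. Smaller bases are known for special cases such as Feedback Vertex Set [10] and Odd Cycle Transversal [11]. The recently announced subexponential algorithms for counting SAT would give time $2^{o(k)}n^{O(1)}$ for Feedback Vertex Set [8]. For GFVS in the oracle model, exponential time is unavoidable (Section 10).

**Theorem 1.** *There are an absolute constant $\varepsilon>0$ and a randomized algorithm for GFVS that uses $(4-\varepsilon)^kn^{O(1)}$ time and oracle calls, and polynomial space. It never accepts a no-instance. On a yes-instance it finds a solution with probability at least $1/2$.*

The constant $\varepsilon$ given by our proof is extremely small, and we do not improve the deterministic bound.

**Corollary 2.** *Subset Feedback Vertex Set has a randomized $(4-\varepsilon)^kn^{O(1)}$-time algorithm. Both problems have randomized $(1.75-\varepsilon')^nn^{O(1)}$-time algorithms, for some $\varepsilon'>0$.*

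The first claim follows from the parameter-preserving reduction in [2]. The second follows from monotone local search [3], which turns a $c^k$ algorithm for extending a partial solution into a randomized $(2-1/c)^n$ algorithm.

**Outline.** LP branching makes at most $2k$ binary choices. We make these choices at random, with a slight bias, and allow a few randomly placed interventions. This beats $4^k$ if there are exponentially many successful runs, or if some successful run is statistically atypical. We prove that one of the two always happens.

In a typical run, almost every solution vertex is a leaf of a small binary tree that hangs from the rest of the graph. We construct a second run that postpones some of these trees. If it is also typical, many solution vertices are leaves of two trees. Exchanges along cycles of trees then produce too many minimum solutions.

Section 2 reformulates the half-integrality and persistence ideas of [5, 6, 9]. Separate treatment of the tight case of such a branching appears for edge-deletion problems in [1, 13]. The trade-off between many solutions and short descriptions is in the spirit of [12].

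## 2. States and extensions

A vertex $u$ with label $g\in\Gamma$ *demands* the label $g\Lambda(u,v)$ at each neighbour $v$. A labelling of a vertex set is *consistent* if all demands inside the set are met. A graph has a consistent labelling exactly when it has no non-null cycle. To *translate* a labelling is to multiply all its labels on the left by one element. Any two consistent labellings of a connected set are translates of each other.

A *solution* is a pair $(X,\varphi)$, where $\varphi$ is a consistent labelling of $G-X$. A vertex $x\in X$ is *rich* if its neighbours outside $X$ demand at least three labels at $x$. Since we can try all budgets, **from now on $k$ is the minimum size of a solution.**

A *state* consists of:

- an induced subgraph $H$ of $G$;
- a *frontier* $B\subseteq V(H)$, with prescribed labels $\beta:B\to\Gamma$;
- a set $F\subseteq B$ of *frozen* vertices;
- a list $Y$ of vertices that have been *paid for*.

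A solution of the state is a solution $(X,\varphi)$ of $H$ with $\varphi=\beta$ on $B\setminus X$.

An *extension* is a set $A\subseteq V(H)\setminus F$ with a consistent labelling that agrees with $\beta$ on $A\cap B$. Subsets of $A$ inherit this labelling. For $u\notin A$, let $\operatorname{dem}_A(u)$ consist of the labels that $A$ demands at $u$, together with $\beta(u)$ if $u\in B$. Put
$$c_A(u)=\min(2,|\operatorname{dem}_A(u)|)\ \ (u\notin A),\qquad c_A(u)=0\ \ (u\in A),\qquad e(A)=\sum_u c_A(u)-|B|.$$
We call $e(A)$ the *excess*. A vertex with $c_A(u)=2$ is a *conflict*.

Let $A^\circ$ be the union of the components of $H[A]$ that meet $B$. Then $e(A^\circ)\le e(A)$. The extension is *anchored* if $A=A^\circ$.

A *tie* is a nonempty extension of excess at most 0. It is *minimal* if no proper subset is a tie. A state without ties is *reduced*. A tie disjoint from $B$ is a union of components of $H-B$ and makes no new demands. A minimal tie that meets $B$ is anchored.

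**Lemma 3.** *A minimal tie, if one exists, can be found in polynomial time.*

*Proof.* Ties disjoint from $B$ are found by testing the components of $H-B$. For each $v\in B\setminus F$, we find an extension of least excess containing $v$ as follows.

A walk $W$ starting at $b\in B$ *carries* the label $\beta(b)\Lambda(W)$ to its last vertex. Call it *violating* if it carries to some $b'\in B$ a label other than $\beta(b')$. Minimize $\sum_u x_u$ subject to $x\ge0$, $x_v=0$, $x\ge1$ on $F$, and weight at least 2 on every violating walk, counting multiplicities.

For every extension $A\ni v$, the vector $c_A$ is feasible. Indeed, a violating walk cannot lie inside $A$, and if it leaves $A$ at only one position, the vertex there is a conflict.

To separate the constraints, label each reachable vertex along a lightest walk from $B$, using $\beta$ on $B$. Every violating walk has an edge on which these labels are inconsistent. That edge and the lightest walks to its ends form a violating walk that is no heavier. So the LP is solvable in polynomial time [4].

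Let $x$ be optimal. For each label, take the least weight of a walk carrying it to $u$, not counting the last vertex. Let $d_1(u)\le d_2(u)$ be the two smallest of these values, allowing $\infty$. Then $d_1(u)+d_2(u)+x_u\ge2$. Hence, for $\theta\in[0,1)$, the set $A_\theta=\{u:d_1(u)+x_u\le\theta\}$, labelled along lightest walks, is an extension containing $v$.

If $c_{A_\theta}(u)\ge i$, then $d_i(u)\le\theta<d_1(u)+x_u$. For uniform $\theta$ this gives $\mathbb E\,c_{A_\theta}(u)\le x_u$. This is immediate if $d_2(u)\ge1$, and otherwise the expectation is at most $2-d_1(u)-d_2(u)$. So one of the at most $n$ sets $A_\theta$ has least excess.

Finally, $e$ is submodular on the subsets of a fixed extension, because each $c_A(u)$ is a truncated coverage function minus a modular function. Submodular minimization [4] therefore shrinks any tie to a minimal one. ∎

Let $(X,\varphi)$ solve a state and let $A$ be an extension. The *push* by $A$ uses the labels of $A$ on $A$, and $\varphi$ elsewhere. Its deletion set $X'$ consists of $X\setminus A$ and all $u\notin A\cup X$ at which $A$ demands a label other than $\varphi(u)$. The push is again a solution.

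Let $A_0$ be the set of vertices reachable from $(A\cap B)\setminus X$ inside $A\setminus X$. On $A_0$, the labels of $A$ agree with $\varphi$.

**Lemma 4.** *For every vertex $u$,*
$$[u\in X']-[u\in X]\le c_A(u)-c_{A_0}(u).\tag{1}$$
*In particular, if $X$ is minimum and $e(A)\le e(A_0)$, then $X'$ is minimum and (1) is an equality for every $u$. The condition $e(A)\le e(A_0)$ holds for every minimal tie.*

*Proof.* On $A_0$ both sides vanish. For $u\in A\setminus A_0$ we have $c_{A_0}(u)\le1$, with equality only if $u\in X$. For $u\notin A$ the right side is nonnegative. If $u\in X'\setminus X$, then $\operatorname{dem}_{A_0}(u)\subseteq\{\varphi(u)\}$ and $A$ demands a further label. The remaining claims follow by summing (1). ∎

## 3. The branching process

Fix an order of $V(G)$ and a constant $L\ge4$. We use three operations.

- To *pay* for a vertex, append it to $Y$ and delete it.
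- To *absorb* an extension, record its labels, remove it from $H$, and pay for its conflicts. The other vertices with a demand or prescription form the new frontier.
- To *close* a state, absorb minimal ties, found deterministically, until it is reduced.

Start with $H=G$ and $B,F,Y$ empty, and close. A *step* has a *pivot* $v\in B\setminus F$ and a sign. The $+$ step absorbs $\{v\}$ and closes. The $-$ step pays for $v$ and closes. When $B=\emptyset$, the pivot is the first vertex of $H$. It is then called a *root*, and the $+$ step gives it label 1.

For $v\in B\setminus F$, let the *body* $D_v$ be the set absorbed by the $+$ step. Call $v$ *tight* if that step pays nothing and increases $|B|$ by exactly one. Then $D_v$ has excess 1 and no conflict.

If $v$ is tight and $D_v$ contains another frontier vertex, fix one as the *partner* of $v$. In this case the $-$ step pays for both $v$ and its partner.

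A tight vertex without a partner is *plain*. Its $+$ step replaces $v$ in the frontier by two *children*. Its *zone* $Z_v$ consists of $D_v\setminus\{v\}$ and the children. Since the state is reduced, both children are adjacent to $D_v^\circ$, and every component of $H[Z_v]$ contains a child. A plain vertex is a *fork* if its zone has two components, and a *triangle* otherwise.

**Choosing pivots.** A *plan* is a sequence of fewer than $L$ $+$ steps on plain vertices, followed by a $+$ step on a non-tight vertex or a $-$ step on a vertex with a partner. If $B=\emptyset$, the $-$ step on the root is also a plan.

When no plan is in progress, the process searches for one deterministically. If it finds one, it uses the plan's pivots until the plan ends or a sign differs from the planned sign.

A reduced state with $B\ne F$ and no plan is *calm*. There the process makes an *ordinary* step, whose pivot is the unfrozen vertex that entered the frontier most recently.

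**Advice.** A run may also use the following actions. Each action cancels the current plan. Bodies, zones and plans are always defined using steps without advice.

- *Release.* When paying for a frontier vertex, keep it in $H$ and only erase its prescription. If it is a conflict of the extension being absorbed, that extension must demand a single label there, which becomes its new prescription.
- *Decline.* Instead of absorbing a minimal tie $A$ that has a conflict, pay for all of $A\cap B$.
- *Freeze.* Just before a step, put its pivot or partner into $F$, and choose the pivot again. This is not allowed for roots.

Whenever $B=F\ne\emptyset$ between steps, the process *thaws*: it empties $F$ and closes.

An *$L$-run* is determined by its signs and its advice. It fails if $|Y|$ exceeds $k$, and it is *successful* if $H$ becomes empty first.

Every demand of an absorbed vertex is met unless the neighbour is paid for. So a solution of a later state *lifts* to any earlier state by adding the vertices paid for in between. In particular, a successful run outputs a solution $Y$ of $G$, and every solution $X$ of a state has $|Y|+|X|\ge k$. Call $X$ *optimal* if equality holds. In that case no vertex has been paid for twice.

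**Lemma 5.** *Every step increases $\mu=2|Y|+|B|$ by at least 1. In a successful run with $f$ freezes, these increases sum to at most $2k+f$.*

*Proof.* Let $A$ consist of the vertices absorbed, and not paid for, during the step. It is an extension of the preceding reduced state. Every vertex with $c_A(u)>0$ is either paid for, or ends in the frontier and has $c_A(u)=1$. So $\mu$ increases by at least $e(A)$, which is positive if $A\neq\emptyset$. If $A=\emptyset$, the payment for the pivot gives the increase.

A thaw decreases $\mu$ by at most $|F|$, and the final value is $2k$. ∎

## 4. Calm states and trees

**Lemma 6.** *Suppose a reduced state has an anchored extension $A$ with a conflict and $e(A)\le j$. Then fewer than $j$ $+$ steps on plain vertices lead to a state with an unfrozen frontier vertex that is not plain.*

*Proof.* We use induction on $j$, which is positive because the state is reduced. Choose $v\in A\cap B$. We may assume that $v$ is plain. Let $D=D_v$, and let $\delta$ denote the labels that its $+$ step gives to $D$ and to the new frontier.

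Let $K$ be the set of children of $v$ that lie in $A$ with a label different from $\delta$. Then $A'=A\setminus(D\cup K)$ is an extension of the new state. Write $c'$ for its cost function there, with $c'=0$ on $D$.

Let $Q$ consist of the $u\in D$ at which $A$ neither assigns nor demands a label other than $\delta(u)$. Put $P=Q\cap A$. We claim that, at every vertex $u$,
$$c'+c_P+c_Q\le c_A+2c_D.\tag{2}$$

- If $u\in D\cap A$, the left side is zero. Indeed, either $u\in P$, or $u\notin B$ and $u$ has no neighbour in $Q$.
- If $u\in D\setminus A$, then $c_P(u)=1$ requires $\delta(u)\in\operatorname{dem}_A(u)$, while $c_Q(u)=1$ requires another label in $\operatorname{dem}_A(u)$.
- If $u\notin D$ and $c_D(u)=0$, then $c_P(u)=c_Q(u)=0$ and $c'(u)\le c_A(u)$.
- Suppose $c_D(u)=1$. If $u\in A'$, then $c'(u)=0$. If $u\in K$, then $c_P(u)=c_Q(u)=0$. If $u\notin A$, then $c'(u)\le c_A(u)+1-c_P(u)$.

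Both $P$ and $Q$ contain $v$, so their excesses are at least $1=e(D)$. Summing (2) shows that $A'$ has excess at most $j-1$ in the new state. So does its anchored part $A''$.

It remains to show that $A''$ has a conflict. Otherwise $D\cup A''$ is a conflict-free extension of the old state. Follow a path in $A$ from $B$. Inductively, each vertex of the path lies in $D\cup A''$ and has the same label as in $A$, because a vertex of $K$ reached in this way would be a conflict. So $A$ is a restriction of $D\cup A''$ and has no conflict, a contradiction. ∎

**Lemma 7.** *In a calm state, the following hold for every $v\in B\setminus F$.*

1. *No anchored extension of excess at most $L$ has a conflict.*
2. *No vertex of $Z_v$ has an unfrozen frontier neighbour other than $v$.*
3. *The $-$ step on $v$, without advice, pays only for $v$ and changes the frontier only by removing $v$. It absorbs no neighbour of another unfrozen frontier vertex.*
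4. *The $+$ step labels $Z_v\cup\{v\}$ consistently. Hence each component of $Z_v$, however it is consistently labelled, demands exactly one label at $v$.*

*Proof.* Part 1 follows from Lemma 6. For part 4, only an edge between the two children could be inconsistent, and then they would not be plain after the $+$ step.

For part 2, let $w$ be another unfrozen frontier vertex. All its non-frontier neighbours lie in $Z_w$, so it suffices to show $Z_v\cap Z_w=\emptyset$.

After the $+$ step on $v$, consider the component of $w$ in $D_w\setminus Z_v$. It is an anchored extension of excess $-1+p+q\le3$. Here $p$ counts its adjacent children of $w$ outside $Z_v$, and $q$ counts its conflicts among the children of $v$. Lemma 6 and calmness give $q=0$, so $p=2$. Thus the children of $w$ avoid $Z_v$, and symmetrically those of $v$ avoid $Z_w$.

Hence $Z_v\cap Z_w\subseteq D_v\cap D_w$, and all neighbours of this set lie in $B$. With the labels of $D_v$ it has excess zero, so it is empty.

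For part 3, let $A$ be the set absorbed after deleting $v$. As in Lemma 5, it has excess at most zero in the state without $v$. If $A^\circ\ne\emptyset$, then in the original state $1\le e(A^\circ)\le c_{A^\circ}(v)-1$, contradicting part 1. So $A$ is a union of components of $H-B$ and makes no new demands. If it contained a neighbour of another unfrozen frontier vertex $w$, it would contain a child of $w$. Then $D_w\setminus A$ would be a tie after closing. ∎

A *segment* of a sign string is a substring whose partial sums first reach $-1$ at its end. A step is *advised* if an advice action occurs during it or after the preceding step. A *tree* is a segment of length between 3 and $L$ consisting of ordinary, unadvised steps.

By Lemma 7(3), the pivots of a tree $T$ form a full binary tree under the child relation. Its first pivot is its *top*. Its $+$ pivots are *branch nodes*, and its $-$ pivots are *leaves*. The body and zone of a pivot refer to the time of its step.

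Let $H$ be the graph at the start of $T$, and let $D_T$ be the union of the bodies of the branch nodes. The *bush* $S_T$ is the component of $H[D_T]$ containing the top. It contains all branch nodes and is adjacent to all leaves.

**Lemma 8.** *Let $T$ be a tree.*

1. *Let $a$ be a branch node and $y\in Z_a$. Every neighbour of $y$ in $H$ is frozen, is a leaf deleted before the step on $a$, lies in $Z_a\cup\{a\}$, or lies in $Z_y$. The last case applies only if $y$ is a child of $a$.*
2. *With the labels of the run, $S_T$ demands only $\beta(x)$ at each leaf $x$, where $\beta(x)$ is its prescription when it is deleted.*

*Proof.* Before the step on $a$, the vertex $y$ has not been in the frontier during $T$. So none of its neighbours in $H$ has been absorbed. By Lemma 7(2), its only unfrozen frontier neighbour is $a$. This proves part 1 for $y\in D_a$.

If $y$ is a child, each of its remaining neighbours is outside the frontier after the step on $a$. By Lemma 7(2,3), such a neighbour stays in the graph and outside the frontier until the step on $y$. So it lies in $Z_y$.

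It follows that $S_T$ is an anchored extension of the starting state whose only new demands are at leaves. Its excess is at most twice the number of leaves minus one, which is at most $L$. Now apply Lemma 7(1). ∎

## 5. The algorithm

For $\ell\le L$, cut the sign string of a run into consecutive blocks of length $\ell$, discarding an incomplete last block. An *$\ell$-segment* is a maximal segment inside one block. Segments are nested or disjoint, and a single $-$ is a segment. So every $-$ in a block lies in exactly one $\ell$-segment.

A successful $L$-run is *typical* if:

- **(T1)** at most $k/L^3$ steps are advised or not ordinary;
- **(T2)** all but $k/L^3$ payments are for pivots of $-$ steps;
- **(T3)** among ordinary steps on triangles, the $+$ steps outnumber the $-$ steps by at most $k/L^3$;
- **(T4)** for every $\ell\le L$, there are at most $7k/\sqrt\ell$ $\ell$-segments.

**Lemma 9.** *For each $L$ there are $\rho_L>0$ and a randomized polynomial-time procedure with the following property. For sufficiently large $k$, it finds a solution of size $k$ with probability at least $2^{-(2-\rho_L)k}$ if either*

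1. *there are more than $2^{k/L^3}$ successful $L$-runs without advice, or*
2. *some successful $L$-run with at most $\rho_Lk$ advice actions is not typical.*

*Proof.* The procedure chooses uniformly among constantly many sampling rules, and stops a run after $3k$ steps. In case 1, fair signs without advice suffice, by Lemma 5.

For case 2, put $\eta=2^{-L-5}L^{-3}$ and $\lambda=\eta/6$, and let $\rho=\rho_L\le\eta$ be small. The run has $s\le(2+\rho)k$ steps and at most $12k$ opportunities for advice. Guess uniformly the set of at most $\rho k$ opportunities that it uses. This is correct with probability $2^{-O(\rho\log(1/\rho))k}$. Then generate the signs by one of three kinds of rule.

*Fair signs.* The run has probability $2^{-s}$.

*A predictor.* Before each step, compute $\sigma\in\{-1,0,1\}$ and choose the sign $z$ with probability $(1+\lambda\xi)/2$, where $\xi=\sigma z$. We use the following predictors, each equal to zero where unspecified:

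- $+1$ at every step;
- $+1$ at ordinary steps on triangles;
- for each $i\le L$, the opposite of the planned sign when exactly $i$ steps of a plan remain.

*Blocks.* Fix $\ell\le L$. Let $\tau(w)$ count the maximal segments of a word $w$ of length $\ell$, and let $\bar\tau$ be its mean. Choose each block $w$ with probability $2^{-\ell}(1+\lambda\xi)$, where $\xi=(\tau(w)-\bar\tau)/\ell$.

Always $|\xi|\le1$. If the values $\xi$ along the run sum to at least $\eta k$, then $\ln(1+z)\ge z-z^2$ shows that the run has probability at least $2^{-s-1}\exp(\eta^2k/12)$. So, for $\rho$ small enough, we are done unless $s\ge(2-\eta)k$ and all these sums are below $\eta k$. We show that such a run is typical.

The first predictor gives at least $(1-\eta)k$ $-$ steps, which proves (T2). The second gives (T3).

Let $n_0$ count the plans completed without advice. Each ends in a step that increases $\mu$ by at least 2 or pays for a non-pivot. So $n_0\le3\eta k$. For $i\ge1$, let $n_i$ count the steps taken with $i$ plan steps remaining. The remaining predictors give
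$$(n_i-\eta k)/2\le n_{i-1}+\rho k.$$
Hence $\sum_i n_i\le2^{L+4}\eta k$, which proves (T1).

In a block, the sum of the signs equals the number of positions in no segment minus $\tau$. So $\bar\tau$ is the expected number of positions in no segment. The $j$th position from the end is in no segment exactly when the next $j$ partial sums from it are nonnegative. This has probability $\binom j{\lfloor j/2\rfloor}2^{-j}\le j^{-1/2}$. Thus $\bar\tau\le2\sqrt\ell$, and there are at most $6k/\sqrt\ell+\ell\eta k$ $\ell$-segments. This proves (T4). ∎

Choose a large absolute constant $m$. Then choose a multiple $M$ of $m$ that is sufficiently large in terms of $m$ and $\rho_{m^4}$. Below, $O(\cdot)$ hides constants independent of $m$ and $M$.

**Proposition 10.** *For sufficiently large $k$, one of the two cases of Lemma 9 holds for $L=m^4$ or for $L=M^4$.*

This implies Theorem 1. Put $\rho=\min(\rho_{m^4},\rho_{M^4})$. For each budget $j$ up to the input budget, repeat both procedures $\lceil2^{(2-\rho)j}\rceil$ times. Handle bounded $j$ by exhaustive search.

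**In Sections 6–9, suppose that Proposition 10 fails for an instance with large $k$.** We use two direct consequences of (T1)–(T4) in a typical $L$-run.

- **(H1)** Declare any $t$ steps *bad*, and let $\ell\le L$. All but $O(k/\sqrt\ell+\ell t)$ paid vertices are leaves of $\ell$-segments that are trees without bad steps.
- **(H2)** If all but $t$ paid vertices are leaves of trees and are forks, then at most $2t+k/L^3$ ordinary steps are on triangles.

## 6. The set of minimum solutions

In this section and the next, $L=M^4$ and runs use no advice.

Suppose we hold an optimal solution of the current state. It *selects* the sign $+$ if the pivot or partner is outside its deletion set, and $-$ otherwise. The next state then *inherits* an optimal solution. At a root, first translate the labelling. If only the partner is undeleted, push by $D_v$, noting that $e(D_v)=1\le e(A_0)$. In all other cases, push by the successive minimal ties.

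Inheritance keeps the labels of the remaining vertices, up to a global translation. Any new member of the remaining deletion set is in the frontier.

Call a vertex *hidden* if it is rich and outside the frontier. Inheritance creates no new hidden vertices. A step is *free* if the other sign leads to a state with an optimal solution that has at most $L$ new hidden vertices.

**Lemma 11.** *Suppose $(X,\varphi)$ is held at the start of a tree $T$ and is inherited throughout $T$, and no step of $T$ is free. Then every leaf $x$ lies in $X$ and is a fork, and $D_T\cup Z_x$ avoids $X$. Under $\varphi$, the bush $S_T$ and the two components of $Z_x$ demand three distinct labels at $x$.*

*Proof.* Let $X_T$ be the set of leaves and put $X'=(X\setminus D_T)\cup X_T$. Let $\varphi'$ use the labels of the run on $D_T$, and $\varphi$ elsewhere. By Lemma 8, this solves the starting state.

The pushes in $-$ steps add no vertex to the deletion set, so by optimality they remove none. Hence $X\setminus(D_T\cup X_T)$ is contained in the solution held at the end, which has size $|X|-|X_T|$. So $X'$ is optimal, and it restricts to an optimal solution at every step of $T$. Neither this change nor the changes below create hidden vertices outside $X_T$.

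Consider the step on a leaf $x$. Pushing by $D_x$ removes $x$ and adds at most its two children. The size would not increase if $Z_x$ met $X'$, or if a component of $Z_x$ demanded $\beta(x)$ at $x$. The step is not free, so neither happens.

It follows that $Z_x$ avoids $D_T$. Otherwise, by Lemma 8(1), a component of $Z_x$ would lie in one component of $H[D_T]$. That component is not $S_T$, by Lemma 8(2). Any other component has only leaves as neighbours, and could be translated to demand $\beta(x)$.

Suppose $Z_x$ demands only one label at $x$. Let $a$ be the parent of $x$ and $t$ the top. By Lemma 8, the set
$$(S_T\cup D_a\cup\{x\})\setminus\{t\}$$
is consistently labelled by the run. Its only edges to other vertices outside $X'\cup\{t\}$ join $x$ to $Z_x$. Translating it gives the solution $(X'\setminus\{x\})\cup\{t\}$, so the step on $t$ is free, a contradiction.

Thus $x$ is a fork, and $Z_x$ demands two labels, both different from $\beta(x)$. Since $\varphi=\varphi'$ on $Z_x$, we have $x\in X$. This holds for all leaves, so $|X'|=|X|$ gives $X'=X$. Finally, $\varphi$ and $\varphi'$ agree at the top, hence on $S_T$. ∎

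**Lemma 12.** *Let $(X,\varphi)$ be any minimum solution of $G$.*

1. *All but $O(k/M^2)$ vertices of $X$ are rich.*
2. *As $X^*$ ranges over the minimum solutions, there are at most $2^{k/M}$ different sets $X^*\cap X$.*

*Proof.* Start holding $(X,\varphi)$ and follow the selected signs. At each free step, also allow the other sign, with a solution that witnesses freeness. This produces a binary branching family of at most $2^{k/L^3}$ successful runs. So one of them has at most $k/L^3$ free steps.

That run is typical. By (H1) with $\ell=L$ and Lemma 11, all but $O(k/M^2)$ vertices of its output $Y$ are hidden at some time. At most $k/L^2$ vertices become newly hidden during the run. So all but $O(k/M^2)$ vertices of $Y$ are rich members of $(X,\varphi)$. This proves part 1.

It also shows that every minimum solution differs in $O(k/M^2)$ vertices from one of at most $2^{k/L^3}$ outputs. The number of intersections with $X$ is therefore $2^{O(k\log M/M^2)}\le2^{k/M}$. ∎

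## 7. The first run

Call a step *ambiguous* if both signs lead to states with optimal solutions. Both signs then extend to successful runs. So some successful run has at most $k/L^3$ ambiguous steps. **Fix this run and its output $(X,\varphi)$.**

Holding $(X,\varphi)$ selects exactly this run, and every free step is ambiguous. By (H1), Lemma 11 and (H2), only $O(k/M^2)$ ordinary steps are on triangles. Declare these steps and the ambiguous steps bad.

A *big tree* is an $M$-segment that is a tree without bad steps. A *small tree* is an $m$-segment that is a tree contained in a big tree. Call the leaves of big trees *rigid*. By (H1), all but $O(k/\sqrt M)$ vertices of $X$ are rigid.

In this run, every frontier vertex is joined to the latest root through absorbed vertices. When the frontier is empty, each component of $G-X$ is either entirely absorbed or entirely present. Consequently, a component that contains a bush has its first vertex as a root, and that vertex is in no bush.

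Let $x$ be rigid, and let $C_x$ be the component of $G-X$ containing its big bush. Partition $N(x)\cap C_x$ into *classes* according to the label demanded at $x$.

**Lemma 13.** *The following hold for every rigid vertex $x$.*

1. *It has exactly three classes. One, denoted $P_0(x)$, lies in its bush and in its parent's body. Each of the other two avoids its bush and meets at most one big bush.*
2. *It has no rigid neighbour. Any component of $G-X$ other than $C_x$ that is adjacent to $x$ demands one label at $x$, and is adjacent to no other rigid vertex.*

*Proof.* At the step on $x$, all frontier vertices outside $X$ lie in $C_x$. If a component of $Z_x$ lay in another component of $G-X$, we could translate the latter to demand $\beta(x)$. The step would then be ambiguous. So $Z_x\subseteq C_x$, and Lemmas 8 and 11 give the three classes.

Let $K$ be a component of $Z_x$, containing the child $c$. At the step on $x$, the set $K\setminus\{c\}$ has no neighbours outside $K\cup\{x\}$. A later bush that meets $K$ is connected and is adjacent to a later leaf in $X$, so it contains $c$. This proves part 1.

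By Lemma 8(1), a neighbour of $x$ that is deleted later must be its sibling. This is impossible because their parent is a fork.

Any other adjacent component $J$ lies in the body of the parent of $x$, so it demands one label. It contains no root, so it is not $C_{x'}$ for a rigid $x'$. If it were adjacent to another rigid vertex $x'$, it would therefore also lie in the body of the parent of $x'$. Then $x$ and $x'$ would be siblings joined through $J$, which is again impossible. ∎

All but $O(k/\sqrt m)$ vertices of $X$ are leaves of small trees and are not children of the top of their big tree. Select each big tree independently with probability $1/2$. *Mark* such a leaf if its own big tree is selected and its other two classes meet no selected bush. This has probability at least $1/8$.

Fix a selection with at least $k/8-O(k/\sqrt m)$ marked vertices. Let $U$ be the union of the selected bushes.

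For each selected tree, and each child $c$ of its top that is a branch node, call the bush of the subtree at $c$ *protected*. There are $O(k/\sqrt M)$ protected sets. By Lemma 8(1), a path in $G-X$ can enter a selected bush or a protected set only through its top.

## 8. The second run

We now construct an $m^4$-run with advice. Call a frontier vertex $u$ *matched* if $u\notin X$ and $\beta(u)=\varphi(u)$. Let $\widehat X$ consist of $X\cap V(H)$ and the unmatched frontier vertices. Then $(\widehat X,\varphi)$ solves the current state. The sets $A_0$ below refer to this solution.

A *phase* lasts from a root step until the frontier is next empty. The run obeys five rules.

1. Whenever a vertex outside $X$ is paid for, release it.
2. At a root in $X$, choose $-$. At any other root, choose $+$ and translate $\varphi$ globally so that the root has label 1.
3. If this phase has had no thaw, and the pivot or partner is a matched vertex of a protected set, freeze that vertex.
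4. Otherwise choose $+$ if (i) the pivot is matched, or else (ii) its partner is matched, or else (iii) it is plain and its zone meets $X$. In all other cases choose $-$.
5. Decline a minimal tie $A$ with a conflict whenever $A_0\ne A$.

**Lemma 14.** *The solution $\widehat X$ remains optimal, so the run is successful. Moreover:*

1. *Every matched vertex is joined to the current root through absorbed vertices outside $X$.*
2. *If a component $C$ of $G-X$ has an absorbed vertex, then every component of $H[C\cap V(H)]$ meets the frontier.*
3. *Before the thaw of a phase, each protected set contains at most one matched vertex.*

*Proof.* For a minimal tie, Lemma 4 gives $e(A_0)=e(A)$. So $A_0=A$ or $A_0=\emptyset$. A decline therefore pays only for members of $\widehat X$, and so does a $-$ step before closing. Each such payment decreases $|\widehat X|$ by one.

If an absorbed extension has $A_0=A$, its conflicts lie in $\widehat X$. Those outside $X$ become matched on release. This covers matched pivots, roots, and accepted ties with conflicts.

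Absorbing a conflict-free extension replaces $\widehat X$ by its push. Lemma 4 applies to minimal ties. It also applies to $D_v$ in case (ii), because $A_0$ contains the partner. In both cases, equality in (1) shows that every newly matched vertex is adjacent to $A_0$.

In case (iii), the set $Z_v\cup\{v\}$ has at least two members of $\widehat X$ before the step, and at most the two children afterwards. So optimality is preserved and neither child is matched. This proves optimality and part 1.

For part 2, suppose a component $K$ avoids the frontier. Some $u\in K$ has an absorbed neighbour. So $u$ was released, and all its absorbed neighbours demand its former prescription. Translate $K$ to give $u$ that label. We can then remove $u$ from the lifted solution $Y\cup\widehat X$, contradicting the minimality of $k$.

By part 2, each component of $G-X$ contains at most one root of this run, namely its first vertex. In particular, roots lie outside $U$.

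For part 3, let $Q$ be protected, with top $c$. By part 1, if $Q\setminus\{c\}$ has a matched vertex, then $c$ has been absorbed. Consider an absorption that creates matched vertices, and put $A_1=A_0\setminus Q$. Then $e(A_0)\le e(A_1)$:

- for a single pivot, $A_1=A_0$, by rule 3 or because it is a root;
- for a tie, this follows from minimality;
- in case (ii), $A_1$ contains the partner and $e(A_0)=1$.

Let $n_i$ count the vertices $u\in Q\cap V(H)$ outside $A_i$ with $\varphi(u)\in\operatorname{dem}_{A_i}(u)$. Outside $Q$ we have $c_{A_0}\ge c_{A_1}$. Inside $Q$, the total cost of $A_i$ is $n_i$ plus the number of unmatched frontier vertices. Thus $n_0\le n_1$.

Now $n_1$ counts only $c$ and a previously matched vertex of $Q$. These cannot be two distinct vertices of $H$, so $n_1\le1$. Since $n_0$ counts all vertices of $Q$ that are matched afterwards, part 3 follows. ∎

A frozen vertex lies in a selected bush, whose top has been absorbed by part 1. We record the consequence:

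**(F)** The component of a frozen vertex in $H-X$ lies in $U$.

**Lemma 15.** *The run uses $O(k/\sqrt M)$ advice actions. Its output $Y$ satisfies $|X\triangle Y|=O(k/M^2)$.*

*Proof.* A frozen vertex stays matched until the thaw. By Lemma 14, there is at most one freeze per protected set.

The released vertices are exactly $Y\setminus X$. In the output labelling, the neighbours of a released vertex demand only its former prescription and the label with which it was finally absorbed. So it is not rich. Lemma 12(1), applied to the output, gives $|Y\setminus X|=O(k/M^2)$. Also $|X\setminus Y|=|Y\setminus X|$.

Every decline makes a release or pays for a vertex of $X$. Let $A^1,\dots,A^d$ be the declined ties of the latter kind, in order. Choose $p_i\in X$ paid for in the $i$th of these declines.

At that decline $A_0=\emptyset$, and (1) is an equality. Hence all members of $\widehat X\cap A^i$ are frontier vertices and are paid for at once. Also, $A^i$ makes no new demand at any member of $\widehat X\setminus A^i$. So pushing *any* optimal solution of that state by $A^i$ removes $p_i$, preserves optimality, and does not change the membership of any $p_j$ with $j>i$.

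Work backwards through the run, lifting solutions and optionally pushing at each of these declines. This gives minimum solutions of $G$ with all $2^d$ possible intersections with $\{p_1,\dots,p_d\}$. Lemma 12(2) gives $d\le k/M$. ∎

By the choice of $M$, the second run has at most $\rho_{m^4}k$ advice actions. It is therefore typical. Declare a step bad if it absorbs a vertex of $X\triangle Y$.

**Lemma 16.** *Let $T$ be a tree of the second run without bad steps, and let $x$ be a rigid leaf of $T$. Then $S_T\subseteq C_x$, and $x$ is a fork in this run too. Two of its classes are its neighbour sets in the two components of its current zone. The remaining class contains $N(x)\cap S_T$ and is contained in $S_T\cup U$. If $x$ is marked, no thaw precedes $T$ in its phase.*

*Proof.* The leaves lie in $X$, since $T$ has no releases. During $T$, the size of $\widehat X$ drops by exactly the number of leaves, and the frontier ends up losing only the top. So the top is matched, and the run labels $S_T$ by $\varphi$.

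Let $C$ be the component of $G-X$ containing the current root. It contains $S_T$ and all frozen vertices. No vertex of $D_T$ and no leaf has been released. So, apart from the top, these vertices had all their neighbours outside $X$ still present at the start of $T$. Lemma 8(1) therefore describes all those neighbours.

Let $a$ be the parent of $x$. A neighbour of $x$ outside $X\cup Z_x$ is frozen, lies in $S_T$, or lies in another component $J\subseteq D_a$ of $H[D_T]$. In the first two cases it demands $\beta(x)$.

If $J$ has a frozen neighbour, its labels in the run agree with $\varphi$. It then demands $\beta(x)$ and lies in $C\cap U$, by (F). Otherwise $J$ is a whole component of $G-X$ that demands one label at $x$, so $J\ne C_x$.

By rule 4, the zone $Z_x$ avoids $X$. Each of its at most two components demands one label. Since $x$ has three classes in $C_x$, we must have $C_x=C$, and the classes are as stated.

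At a thaw, Lemma 14(2) and (F) give $C\cap V(H)\subseteq U$. A marked vertex $x$ has neighbours in $C\setminus U$, which have then been absorbed. So $x$ has already entered the frontier or been removed, and cannot be a leaf of a later tree. ∎

By (H1) with $\ell=m^4$, Lemma 16 and (H2), only $O(k/m^2)$ ordinary steps of the second run are on triangles. Declare these bad as well.

*Retain* an $m$-segment of the second run if it is a tree without bad steps, it has a marked leaf, and its bush contains neither the top of a selected big tree nor a first-run child of such a top. The last condition excludes $O(k/\sqrt M)$ trees. By (H1), at least $k/8-O(k/\sqrt m)$ marked vertices are leaves of retained trees.

**Every retained bush avoids $U$.** Otherwise, being connected, it lies inside one selected bush. If it met a protected set, it would lie inside that set, contrary to rule 3 at its own top. So it lies in the first-run body of the top of the selected tree. But no marked vertex has a neighbour in that part of $U$, by Lemma 13(1) and the definition of marking.

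Let $x$ be a marked leaf of a retained tree. Its classes other than $P_0(x)$ avoid $U$. By Lemma 16, its three classes are therefore:

- $P_0(x)$, which lies in its small bush from the first run;
- a class $P_1(x)$, which lies in its retained bush;
- a class $P_2(x)$, which avoids both $U$ and that retained bush.

Moreover, $P_2(x)$ meets at most one retained bush. The argument of Lemma 13(1) applies to its component of the second-run zone. The only extra neighbours of that component are frozen vertices, which lie in $U$ and so belong to no retained bush.

## 9. Exchanges along cycles

Make each retained tree *active* independently with probability $1/2$. Keep a marked leaf $x$ if its retained tree is active and $P_2(x)$ meets no active bush. Some choice keeps at least $k/32-O(k/\sqrt m)$ leaves.

Form a bipartite multigraph $\mathcal Q$. Its vertices are the small trees inside selected big trees, and the active retained trees. Each kept leaf is an edge joining its two trees. The bushes of all these trees are pairwise disjoint.

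The multigraph has $O(k/\sqrt m)$ vertices and maximum degree at most $m$. For large $m$, it satisfies $|E(\mathcal Q)|-|V(\mathcal Q)|\ge k/40$. So it has at least $2^{k/40}$ edge sets in which all degrees are even.

Call an edge set a *cycle system* if all its degrees are 0 or 2. Petersen's theorem says that a regular multigraph of even degree decomposes into 2-factors. Applying it after adding loops shows that each even edge set is a union of at most $m$ cycle systems. Hence there are at least $2^{k/(40m)}$ cycle systems.

**Lemma 17.** *For every cycle system $W\subseteq X$, there is a minimum solution $X^*$ with $X^*\cap X=X\setminus W$.*

*Proof.* Let $T$ be a tree used by $W$, let $x,x'$ be its two leaves in $W$, and let $a_T$ be their lowest common ancestor.

Let $c$ be the child of $a_T$ towards $x$. Take the component of $Z_{a_T}$ containing $c$, add the bodies of all branch nodes at or below $c$, and intersect with $S_T$. Call the result $K_{T,x}$. Define $K_{T,x'}$ in the same way.

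All branch nodes are forks, and the bush has no frozen neighbour by (F). So Lemma 8(1) shows that these two sets are disjoint unions of components of $G-X-a_T$. The class of $x$ in $S_T$ lies in $K_{T,x}\cup\{a_T\}$, and likewise for $x'$.

Put
$$X^*=(X\setminus W)\cup\{a_T:T\text{ is used by }W\}.$$
A cycle system has as many edges as it uses vertices, so $|X^*|=k$.

To label $G-X^*$, start from $\varphi$ and give each $x\in W$ the label demanded by $P_2(x)$. Translate each of its two sets $K_{T,x}$ to agree with this label. This is possible because its neighbours in such a set belong to one class. Do the same for each component of $G-X$ other than $C_x$ that is adjacent to $x$, using Lemma 13(2).

The translated sets are pairwise disjoint unions of components of $G-(X\cup X^*)$. None of them meets a class $P_2(x)$ with $x\in W$. No two vertices of $W$ are adjacent, by Lemma 13(2). So every edge of $G-X^*$ is consistent. ∎

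We have obtained at least $2^{k/(40m)}$ different sets $X^*\cap X$. Since $M>40m$, this contradicts Lemma 12(2). This proves Proposition 10, and with it Theorem 1. ∎

## 10. A lower bound in the oracle model

The base cannot be reduced below 2 in the oracle model. The following example adapts one given for biased graphs in [9].

For $k\ge2$, arrange cliques $Q_1,\dots,Q_k$ of size $k+1$ cyclically. For each $i$, join two new vertices $u_{i,0},u_{i,1}$ to all of $Q_i\cup Q_{i+1}$. Label the edges from $u_{i,j}$ to $Q_{i+1}$ by a basis vector $e_{i,j}$ of $\mathbb Z_2^{2k}$, and all other edges by zero.

A solution of size $k$ must delete one vertex from each pair. It leaves a cycle whose value is one of the $2^k$ sums $\sum_i e_{i,j_i}$. So this is a no-instance over $\mathbb Z_2^{2k}$, and a yes-instance over the quotient by any one of these sums. If elements are represented by vectors, an equality test rules out at most one quotient. Any bounded-error algorithm therefore needs $\Omega(2^k)$ oracle calls.
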